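\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\real}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calG}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{{\rm Tr}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\Large The Fluctuation Theorem for Anharmonic Chains\\[1mm]
with Non-Markovian Reservoirs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Gallavotti--Cohen fluctuation theorem for an anharmonic chain
between two Hamiltonian reservoirs without assuming that the coupling is
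rational. The memory of the reservoirs may decay at any integrable rate. For
equal couplings of Drude type and an interaction stiffer than the pinning, we
also find the interval on which the generating functional is finite and prove
the theorem on the whole real line.
\end{abstract}

\section{Introduction}

The fluctuation theorem compares the probabilities that a driven system
produces entropy at the rates $w$ and $-w$ over a long time. It originates in
\cite{ECM,GC} and was carried over to Markov processes in \cite{Ku,LS,Ma}.
Rey-Bellet and Thomas \cite{RT} proved it for the Hamiltonian model of
\cite{EPR1}, an anharmonic chain coupled to two wave fields. Their theorem has
two limitations. The coupling to the fields must be {\em rational}, so that the
dynamics reduces to a finite-dimensional diffusion, and the proof is written
for an exponential memory kernel. The theorem is also {\em local}: it concerns
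an unspecified neighborhood of $[-\langle\sigma\rangle,\langle\sigma\rangle]$,
where $\langle\sigma\rangle$ is the mean entropy production.

This local theorem is still the result quoted for anharmonic chains in the
recent survey \cite{CJPS}. Global theorems are known for harmonic networks,
where boundary terms can destroy the symmetry \cite{JPS,DHP}, and for
nondegenerate diffusions \cite{Ge}. For non-rational couplings, return to
equilibrium with one reservoir is proved in \cite{JP}, and fluctuation
identities are derived in \cite{ZBCK,OO}. We know of no published large
deviation theorem for the anharmonic chain with such couplings.

We prove one here. Since no compact semigroup is available, we approximate the
coupling by rational ones and compare the path measures, with an error which is
small on the exponential scale at all times. For rational couplings we work
with trajectories that start and end in a bounded set. These can be
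concatenated, as in the Ruelle--Lanford method \cite[Chapter 6]{DZ}, so that no
differentiability of the generating functional is needed. To reach the whole
real line we construct motions of high energy which carry heat at the least
cost allowed by thermodynamics.

The chain consists of $n\ge2$ particles in $\real^d$ with energy
\[
H=\sum_{i=1}^n\frac{|p_i|^2}{2}+V(q)\,,\qquad
V(q)=\sum_{i=1}^nU^{(1)}(q_i)+\sum_{i=1}^{n-1}U^{(2)}(q_i-q_{i+1})\,.
\]
The index $j$ always takes the values $1$ and $n$. Particle $j$ is coupled,
through a radial function $\rho_j$, to a wave field at temperature $T_j$, and
$T_1\ne T_n$. Eliminating the fields as in \cite[Section 2]{RT2}, with the
convention of \cite{RT2,RT} that $V$ is the effective potential, gives
\begin{align}
\dot q_i&=p_i\,,\qquad
\dot p_i=-\nabla_{q_i}V-\delta_{i1}F_1-\delta_{in}F_n\,,\label{chain}\\
F_j(t)&=\xi_j(t)+\int_0^t\gamma_j(t-s)p_j(s)\,ds\,.\label{gle}
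\end{align}
Here $\gamma_j(t)=d^{-1}\int|\hat\rho_j(k)|^2\cos(|k|t)\,dk$. The components of
$\xi_1,\xi_n$ are independent centered stationary Gaussian processes with
covariances $T_j\gamma_j$. We write $S_j(u)=\int_\real e^{-iut}\gamma_j(t)\,dt$.
The initial state $(p_0,q_0)$ of the chain is arbitrary, and $\bP$, $\bE$ refer
to the noise. We make three assumptions.

\begin{itemize}
\item {\bf H1 Growth at infinity}: The potentials are smooth. As $s\to\infty$,
$s^{-k_i}U^{(i)}(sx)\to A_i|x|^{k_i}$ locally uniformly, together with the
gradients, where $A_i>0$ and $k_2\ge k_1\ge2$.

\item {\bf H2 Non-degeneracy}: For each $x$, the gradients at $x$ of the
partial derivatives of $U^{(2)}$ of order at least one span $\real^d$.

\item {\bf H3$'$ Integrable memory}: There is an integer $M\ge1$ with
$(M-1)k_2<2M$ such that $\gamma_j$ has $2M+2$ continuous derivatives on
$[0,\infty)$ (one-sided at $0$), $\gamma_j$ and these derivatives are
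integrable, and $(1+u^2)^MS_j(u)$ is bounded above and below by positive
constants.
\end{itemize}

The potentials of \cite{RT} satisfy H1 and H2, and H3$'$ replaces the
rationality assumption H3 of that paper. The Drude case $M=1$ is allowed for
every $k_2$. It contains the exponential kernel treated in \cite{RT}, and also
$\gamma(t)=(1+|t|)^{-1-\delta}$ for every $\delta>0$. A vibration of energy $E$
has frequency $E^{1/2-1/k_2}$, and the inequality in H3$'$ says that its
radiated power $E\,S_j(E^{1/2-1/k_2})$ tends to infinity with $E$.

Let $H_i$ be the energy of particle $i$ together with half the energy of the
adjacent bonds. Then $\dot H_i=\Phi_{i-1}-\Phi_i$, with the heat flows
\[
\Phi_0=-F_1\cdot p_1\,,\qquad
\Phi_i=\frac{p_i+p_{i+1}}{2}\cdot\nabla U^{(2)}(q_i-q_{i+1})\,,\qquad
\Phi_n=F_n\cdot p_n\,.
\]
For $0\le i\le n$ the entropy production is $\sigma_i=(1/T_n-1/T_1)\Phi_i$, and
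$\overline\sigma_i^t$ is its average over $[0,t]$. We set
\[
e(\alpha)=\lim_{t\to\infty}-\frac1t\log\bE\,e^{-\alpha t\overline\sigma_i^t}\,,
\qquad \alpha_*=\frac{T_{\min}}{T_{\max}-T_{\min}}\,.
\]

\begin{theorem}\label{momgen}
Assume H1, H2 and H3$'$. For $-\alpha_*<\alpha<1+\alpha_*$ the limit
$e(\alpha)$ exists, is finite, and depends neither on $i$ nor on $(p_0,q_0)$.
The function $e$ is strictly concave on this interval, and
\[
e(\alpha)=e(1-\alpha)\,.
\]
\end{theorem}

Let $I(w)=\sup\{e(\alpha)-\alpha w:-\alpha_*<\alpha<1+\alpha_*\}$. This function
vanishes exactly on $[\sigma_-,\sigma_+]$, where $\sigma_-=e'(0+)$ and
$\sigma_+=e'(0-)$. Let $w_*\le\infty$ be the supremum of the slopes of $e$.
Since $e(0)=e(1)=0$, strict concavity gives $0<\sigma_-\le\sigma_+<w_*$.

\begin{theorem}\label{galco}
Assume H1, H2 and H3$'$, and let $O=(-w_*,w_*)$, a neighborhood of
$[-\sigma_+,\sigma_+]$. For closed $A\subset\real$ and open $A'\subset O$,
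\[
\limsup_{t\to\infty}\frac1t\log\bP\{\overline\sigma_i^t\in A\}\le-\inf_AI\,,
\qquad
\liminf_{t\to\infty}\frac1t\log\bP\{\overline\sigma_i^t\in A'\}\ge-\inf_{A'}I\,,
\]
and $I(w)-I(-w)=-w$.
\end{theorem}

In particular, a non-positive entropy production is exponentially unlikely.
The next theorem goes beyond \cite{RT} already for the exponential kernel.

\begin{theorem}\label{global}
Assume in addition that $\gamma_1=\gamma_n$, that $M=1$, and that either
\begin{itemize}
\item[(a)] $k_2>k_1$, or
\item[(b)] $d=1$ and $U^{(1)},U^{(2)}$ are even polynomials of degree
$k_1=k_2\ge4$.
\end{itemize}
Then $e(\alpha)=-\infty$ for $\alpha\notin[-\alpha_*,1+\alpha_*]$, and Theorem
\ref{galco} holds with $O=\real$. In particular $I(w)/w\to\alpha_*$ as
$w\to+\infty$.
\end{theorem}

Both conclusions of Theorem \ref{global} can fail when $k_1=k_2=2$, see Remark
\ref{harm}.

These results do not reach every coupling. Non-integrable memory, zeros of
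$S_j$, and high-frequency decay other than that of H3$'$ are left open. We also
do not prove that $\sigma_-=\sigma_+$ for general kernels, and we make no claim
at the two endpoints of the interval.

\section{Fluctuations of the entropy production}

We normalize the potentials to be nonnegative and work with the heat
$J(t)=J_i(t)=\int_0^t\Phi_i\,ds$. Put $\Delta=1/T_1-1/T_n$ and
$\chi=\alpha\Delta$. The interval of Theorem \ref{momgen} becomes
$\calI=(-1/T_n,1/T_1)$, and $e(\alpha)=-\Lambda(\chi)$, where
\[
\Lambda(\chi)=\lim_{t\to\infty}\frac1t\log\bE\,e^{\chi J(t)}\,.
\]
The symmetry reads $\Lambda(\chi)=\Lambda(\Delta-\chi)$. For a convex function
$f$ on $\calI$ let $f^*(v)=\sup_{\chi\in\calI}(\chi v-f(\chi))$, and call $v$ an
{\em interior slope} if it lies strictly between the infimum and the supremum
of the slopes of $f$. The large deviation lower bound at $v$ is the statement
\begin{equation}\label{LB}
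\liminf_{t\to\infty}\frac1t\log\bP\{|J(t)/t-v|<\delta\}\ge-\Lambda^*(v)
\qquad\mbox{for all }\delta>0\,.
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to
line. Convolutions are taken over $[0,t]$, and $\partial=d/dt$.

\subsection{Dissipation at high energy}

The following deterministic lemma is a variant of the scaling argument of
\cite{RT2}. It uses very little about the forces. We write $\|\cdot\|_{-M}$ for
the norm of the Sobolev space $H^{-M}(0,1)$.

\begin{lemma}\label{diss}
For each $R$ there is an $R'$ with the following property. Let $(q,p)$ solve
\eqref{chain} on $[0,1]$, and let $v$ be a Lipschitz function with values in a
given Euclidean space such that
\[
|F|\le R(1+|v|)\,,\qquad|\dot v|\le R(1+|v|+|p|)\,,\qquad
\|v\|_{-M}+\|p_1\|_{-M}\le R\,.
\]
Then $H+|v|\le R'$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $E=\max H$. The interpolation inequality
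$\sup|v|\le\eps\sup|\dot v|+C_\eps\|v\|_{-M}$ implies
$\sup|v|\le\eps\sqrt E+C_\eps$ for every $\eps>0$. It therefore suffices to
exclude a sequence of solutions with $E\to\infty$. Along such a sequence
$F=o(\sqrt E)$, and so $H=E(1+o(1))$ on all of $[0,1]$.

Write $p_1=g^{(M)}$ with $g$ bounded in $L^2$. Put $D=E^{1/k_2}$ and
$\omega=\sqrt E/D$. By H3$'$, $\omega^M=o(\sqrt E)$. Take
$\lfloor\omega\rfloor$ consecutive intervals of length $1/\omega$ in $[0,1]$.
Given $L$, all but a fraction $C/L$ of them satisfy $\omega\int|g|^2\le L$. On
any sequence of such intervals, rescale time by $\omega$, positions by $D$ and
momenta by $\sqrt E$. Along a subsequence the momenta and the bond vectors, and
also the positions if $k_1=k_2$, converge uniformly to a motion of an isolated
chain. Its interaction is $A_2|x|^{k_2}$, and its pinning is $A_1|x|^{k_1}$ if
$k_1=k_2$ and zero otherwise.

The rescaled $p_1$ is $\omega^ME^{-1/2}$ times the $M$-th derivative of a
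function bounded in $L^2$. So the first particle of the limit chain is at rest.
Since $\nabla|x|^{k_2}$ is injective, the second particle is at rest too, and
so on. The limit is thus a critical point of a homogeneous energy, and its
energy is zero. If $k_1=k_2$ this is a contradiction.

If $k_1<k_2$, then $\omega\to\infty$, and we have shown that the kinetic and
interaction energies are $o(E)$ in $L^1(0,1)$. Put $A=E^{1/k_1}$ and choose an
interval of length $A/\sqrt E$ on which their mean is $o(E)$. Let
$\bar q,\bar p$ be the mean position and momentum of the particles. We have
$q_i-\bar q=O(D)=o(A)$. Hence, with time rescaled, a subsequence of
$(\bar q/A,\bar p/\sqrt E)$ converges on this interval to a motion in the
potential $A_1|x|^{k_1}$. This motion has zero momentum, so it stays at the
origin. The pinning energy is then $o(E)$ as well, a contradiction.
\end{proof}

\subsection{Rational couplings and generating functionals}

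In this subsection and the next two we assume, besides H3$'$, that the Laplace
transforms $\hat\gamma_j(s)=\int_0^\infty e^{-st}\gamma_j(t)\,dt$ are rational.
They may have any number of poles and zeros.

\begin{lemma}\label{real}
There are a matrix $\Gamma$ and a vector $\lambda$ such that
$\gamma(t)=\lambda^Te^{-\Gamma t}\lambda$ for $t\ge0$, with the following
structure. The coordinates split as $r=(r^1,\dots,r^{M-1},r')$, with scalars
$r^l$. The matrix $B=(\Gamma+\Gamma^T)/2$ vanishes on the $r^l$ and is positive
definite on $r'$. In the system $\dot r=-\Gamma r+\lambda p$, $F=\lambda^Tr$,
exactly the neighbors in the list $p,r^1,\dots,r^{M-1},r'$ are coupled.
\end{lemma}

\begin{proof}
Note that $S(u)=2\,{\rm Re}\,\hat\gamma(iu)$. For $M=1$ we use the
Kalman--Yakubovich--Popov lemma \cite[Lemmas 6.1 and 6.3]{Kh}. It says that if
$\hat\gamma(s)=b^T(s+\Gamma)^{-1}b'$ is a minimal realization without poles in
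${\rm Re}\,s\ge0$, and ${\rm Re}\,\hat\gamma(iu)\ge c/(1+u^2)$, then there is a
$P>0$ with $P\Gamma+\Gamma^TP>0$ and $Pb'=b$. We choose coordinates in which
$P$ is the identity.

For $M\ge2$ we take one step of Mori's continued fraction \cite{Mo}. The
function $\gamma(0)/\hat\gamma(s)-s$ is rational, has no pole in
${\rm Re}\,s\ge0$, and is bounded at infinity. Its real part on the imaginary
axis is comparable to $(1+u^2)^{1-M}$, so it vanishes at infinity. By induction
it is realized by a pair $(\tilde\Gamma,\tilde\lambda)$, and we take
\[
\Gamma=\begin{pmatrix}0&\tilde\lambda^T\\-\tilde\lambda&\tilde\Gamma\end{pmatrix},
\qquad\lambda=(\sqrt{\gamma(0)},0)\,.\qedhere
\]
\end{proof}

Let each coordinate of $r_j$ take values in $\real^d$. Then \eqref{gle} is
equivalent in law to
\begin{equation}\label{sde}
F_j=\lambda_j^Tr_j\,,\qquad
dr_j=(-\Gamma_jr_j+\lambda_jp_j)\,dt+(2T_jB_j)^{1/2}dw_j\,,
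\end{equation}
where $r_j(0)$ is centered Gaussian with covariance $T_j$ times the identity.
We write $\bP_x,\bE_x$ for the diffusion $x=(p,q,r)$ started at a given point.
Replacing $\Gamma_j$ by $\Gamma_j^T$ gives a second realization of the same
kernels, with the same structure. We mark its objects with a check.

Let $G=H+|r|^2/2$ and $G_i=|r_1|^2/2+H_1+\dots+H_i$. Define $Q_j$ by $Q_j(0)=0$
and
\[
dQ_j=(d\,T_j\trace B_j-r_j\cdot B_jr_j)\,dt+r_j\cdot(2T_jB_j)^{1/2}dw_j\,.
\]
By It\^o's formula the increments of $G_i$ and $G-G_i$ are $Q_1-J_i$ and
$Q_n+J_i$. For $a=(a_1,a_n)\in\real^2$ put
\[
\chi=\frac{a_1}{T_1}-\frac{a_n}{T_n}\,,\qquad
R_a=\frac{a_1}{T_1}G_i+\frac{a_n}{T_n}(G-G_i)\,.
\]
Every $\chi\in\calI$ arises from some $a\in(0,1)^2$. We have
\begin{equation}\label{theta}
\Theta^a_t:=e^{a_1Q_1(t)/T_1+a_nQ_n(t)/T_n}
=e^{\chi J(t)+R_a(x(t))-R_a(x(0))}\,.
\end{equation}
This is the pathwise form of the conjugation in \cite[Lemma 2.7]{RT}.

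Set $P^a_tf(x)=\bE_x[\Theta^a_tf(x(t))]$. Let $x^a$ be the diffusion with
$\Gamma_j$ replaced by $\Gamma_j-2a_jB_j$. The noise is additive, and Gronwall's
inequality for the energy shows that $x^a$ exists for all times and for every
continuous noise path. Girsanov's formula gives
\begin{equation}\label{fk}
P^a_tf(x)=e^{td\sum_ja_j\trace B_j}\,
\bE_x\Big[e^{-\sum_j\frac{a_j(1-a_j)}{T_j}\int_0^tr^a_j\cdot B_jr^a_j\,ds}
f(x^a(t))\Big]\,.
\end{equation}
From now on $K$ is a closed ball centered at the origin,
$\vartheta(p,q,r)=(-p,q,r)$, and $\langle f,g\rangle=\int fg\,dx$.

\begin{lemma}\label{basic}
{\rm(i)} For $f,g\ge0$ and all $a$,
$\langle g,P^a_tf\rangle=\langle f\circ\vartheta,\check P^{1-a}_t(g\circ\vartheta)\rangle$.

{\rm(ii)} Given $K$ and $0<t_1\le t_2$, there are $c,C$ such that
\[
\bP_x\{x(t)\in dy,\ |J(t)|\le C\}\ge c\,\one_K(y)\,dy
\qquad\mbox{for }x\in K,\ t\in[t_1,t_2]\,.
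\]

{\rm(iii)} If $a\in(0,1)^2$, then $P^a_t1\le e^{Ct}$, and $P^a_11(x)\to0$ as
$x\to\infty$.
\end{lemma}

\begin{proof}
(i) For a fixed noise path, $x\mapsto x^a(t)$ is a diffeomorphism with Jacobian
$\exp(-td\sum_j(1-2a_j)\trace B_j)$. Since
$-(\Gamma-2aB)=\Gamma^T-2(1-a)B$, the path $\vartheta x^a(t-\cdot)$ solves the
equation of $\check x^{1-a}$ with the reversed noise. Now change variables in
\eqref{fk}.

(ii) Starting from $\nabla_{r_j'}$, brackets with the drift give successively
$\nabla_{r_j^{M-1}},\dots,\nabla_{r_j^1}$, $\nabla_{p_j}$ and $\nabla_{q_j}$. By
H2 they then give all the other directions, as in \cite[Proposition 4.1]{RT2}.
By H\"ormander's theorem \cite{Ho,IK}, for $a\in[0,1]^2$ the kernel of $P^a_t$
is smooth in $(t,x,y)$.

The system is approximately controllable in any time, by the argument of
\cite{EPR2,RT2}. Indeed, through $r_j'$ the force $F_j$ can follow any smooth
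path. Prescribing $r_j$ at the two ends of the time interval constrains only the
jets of $F_j$ there, and these can be adjusted by a change which is small in
$L^1$. Through $F_1$, the position $q_1$ can follow any smooth path. Since
$\nabla U^{(2)}$ is onto, a smoothed piecewise constant choice of $q_1-q_2$ makes
$(q_2,p_2)$ follow any given smooth motion as closely as we wish, and so on
along the chain.

By the support theorem \cite{SV}, the transition density $p_t(x,\cdot)$ is
positive on a dense set. By (i), $p_t(\cdot,y)$ is not identically zero. The
Chapman--Kolmogorov equation then gives $p_t>0$ everywhere. Finally,
\eqref{theta} with $a=(1,0)$ and $a=(0,1)$ shows that
$\bE_x[e^{J/T_1}+e^{-J/T_n};\,x(t)\in dy]\le C\,dy$ for $x,y\in K$. Chebyshev's
inequality completes the proof.

(iii) The first bound is clear from \eqref{fk}. By dominated convergence, the
second follows if $\sum_j\int_0^1r_j^a\cdot B_jr_j^a\,ds\to\infty$ for each fixed
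noise path. Suppose these integrals stay bounded. Then $r_j'$ is bounded in
$L^2$, and the equations show successively that $r_j^{M-1},\dots,r_j^1,p_j$ are
bounded in $H^{-1},\dots,H^{-M}$. Lemma \ref{diss}, with $v$ equal to $r$ minus
the noise, shows that $x$ is bounded.
\end{proof}

\subsection{Large deviations for rational couplings}

Define
\[
Z_K(t,\chi)=\int_K\bE_x[e^{\chi J(t)};\,x(t)\in K]\,dx\in(0,\infty]\,.
\]
By Lemma \ref{basic}(ii), $Z_K$ is bounded below on compact time intervals, and
$Z_K(t+1+s,\chi)\ge cZ_K(t,\chi)Z_K(s,\chi)$. By Fekete's lemma the limit
\[
\ell(\chi)=\lim_{t\to\infty}\frac1t\log Z_K(t,\chi)
=\lim_{t\to\infty}\frac1t\log\langle\one_K,P^a_t\one_K\rangle
\]
exists in $(-\infty,\infty]$ for every real $\chi$. The second expression shows
that it does not depend on $i$. It does not depend on $K$, because
$Z_K(t+2,\chi)\ge cZ_{K'}(t,\chi)$. Lemma \ref{basic}(i) and (ii) give
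\begin{equation}\label{ell}
\ell(\chi)=\check\ell(\Delta-\chi)\,,\qquad
\liminf_{t\to\infty}\frac1t\log\bE\,e^{\chi J(t)}\ge\ell(\chi)\,.
\end{equation}

\begin{lemma}\label{convex}
Let $f_N:\real\to(-\infty,\infty]$ be convex functions converging on $\calI$ to a
finite function $f$. Then
$\limsup_N\sup_{\chi\in\real}(\chi v-f_N(\chi))\le f^*(v)$ for every interior
slope $v$ of $f$. The same holds for all $v$ if $f_N\to\infty$ outside the
closure of $\calI$.
\end{lemma}

\begin{proof}
The concave functions $g_N=\chi v-f_N$ converge locally uniformly on $\calI$. For
an interior slope and large $N$, their maxima lie in a fixed compact subset of
$\calI$, which proves the first claim.

For the second, let $b=1/T_1$ and let $\delta>0$ be small. For large $N$ we have
$g_N(b+\delta)<g_N(0)$, hence $g_N<g_N(0)$ beyond $b+\delta$. On
$[b-\delta,b+\delta]$ concavity gives
\[
g_N\le g_N(b-\delta)+\frac{2\delta}{b-\delta}\,\big(g_N(b-\delta)-g_N(0)\big)^+\,.
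\]
Argue in the same way at the other endpoint. Then let $N\to\infty$ and
$\delta\to0$.
\end{proof}

\begin{prop}\label{rational}
For rational couplings, $\Lambda$ exists on $\calI$, is finite, equals $\ell$, and
satisfies $\Lambda(\chi)=\Lambda(\Delta-\chi)$. The bound \eqref{LB} holds at
every interior slope. It holds at every $v$ if $\ell=\infty$ outside the closure
of $\calI$.
\end{prop}

\begin{proof}
Let $\chi\in\calI$ and choose a corresponding $a\in(0,1)^2$. By Lemma
\ref{basic}(iii), $\ell=\ell(\chi)$ is finite, and there is a $K$ outside which
$P_1^a1\le e^\ell$. The function $u(t,x)=P^a_t\one_K(x)$ solves a hypoelliptic
equation with coefficients independent of $t$. By the closed graph theorem, the
$L^1_{\rm loc}$ and ${\cal C}^\infty$ topologies agree on the solutions of such
an equation. So for a larger ball $K'$, all $t\ge2$ and all $\eps>0$,
\[
\sup_Ku(t,\cdot)\le C\int_{t-1}^{t+1}\!\!\int_{K'}u\le C_\eps e^{(\ell+\eps)t}\,.
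\]
Decompose a path according to the first and the last integer time at which it
lies in $K$. Each unit step started outside $K$ contributes at most $e^\ell$, so
\[
\sup_xP^a_t1(x)\le C_\eps(1+t)^2e^{(\ell+\eps)t}\,.
\]
By \eqref{theta}, $e^{\chi J(t)}\le e^{R_a(x(0))}\Theta^a_t$. The factor
$e^{R_a(x(0))}$ is integrable because $a_j<1$. Together with \eqref{ell} this
gives $\Lambda=\ell$ on $\calI$. The two realizations define the same law for the
chain, so $\Lambda=\check\ell$ as well, and the symmetry follows from
\eqref{ell}.

For the lower bound, let
$m_t=\int_K\bP_x\{J(t)\in\cdot\,,\ x(t)\in K\}\,dx$. Write a long time as
$t'=N(t+1)+s$ with $1\le s\le t+2$. Alternate $N$ unit steps given by Lemma
\ref{basic}(ii) with $N$ blocks of length $t$, and finish with a step of length
$s$. Each unit step changes $J$ by at most $C$. Hence, if $t$ is large in terms of
$v$ and $\delta$, then for all large $t'$
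\[
\bP\{|J(t')/t'-v|<\delta\}\ge c_t\,c^N\,
m_t^{*N}\{z:|z/(Nt)-v|<\delta/2\}\,,
\]
with $c$ independent of $t$. Cram\'er's theorem on $\real$ needs no moment
assumption \cite[Theorem 2.2.3]{DZ}. It bounds the left side of \eqref{LB} from
below by
\[
\frac{\log c}{t+1}-\frac{t}{t+1}\,
\sup_{\chi\in\real}\Big(\chi v-\frac1t\log Z_K(t,\chi)\Big)\,.
\]
Let $t\to\infty$ and apply Lemma \ref{convex}.
\end{proof}

Ge \cite{Ge} uses a similar criterion for elliptic diffusions, namely the
divergence of Dirichlet eigenvalues beyond the endpoints of the domain. Here the
divergence depends on the anharmonicity, and we prove it by a construction.

\subsection{Large currents}

\begin{prop}\label{sharp}
For rational couplings satisfying the assumptions of Theorem \ref{global},
$\ell=\infty$ outside the closure of $\calI$.
\end{prop}

We use the same pair $(\Gamma,\lambda)$ at both ends. Since $M=1$, $B$ is positive
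definite. The argument applies to both realizations, so by \eqref{ell} it is
enough to treat $\chi>1/T_1$. Take $a=(\chi T_1,0)$, so that
$\Theta^a=e^{\chi Q_1}$.

The variable $s_j=r_j-\lambda q_j$ has drift $-\Gamma r_j$. Let $\bQ$ be a law under
which it has drift $b_j$ instead. By Girsanov's formula
$e^{\chi Q_1}d\bP=e^\Xi d\bQ$, where
\begin{equation}\label{Xi}
\Xi=\int\Big(\chi\,r_1\cdot b_1-\sum_j\frac{|B^{-1/2}(b_j+\Gamma r_j)|^2}{4T_j}
+O(1)\Big)dt+\mbox{martingale}\,.
\end{equation}
The martingale has bracket at most $C\int(|r|^2+|b|^2)\,dt$. For the drifts
\begin{equation}\label{ideal}
b_1=\Gamma^Tr_1\,,\qquad b_n=-\Gamma r_n\,,
\end{equation}
the integrand is $(\chi-1/T_1)\,r_1\cdot Br_1+O(1)$. We need motions of large
amplitude for which \eqref{ideal} nearly holds over a long time.

\begin{proof}[Proof in case (a)]
The idea is to move the chain like a single particle. Let $E\to\infty$,
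$A=E^{1/k_1}$ and $D=E^{1/k_2}=o(A)$. At energies $O(E)$ we have $\bar q=O(A)$ and
$\delta_j:=q_j-\bar q=O(D)$. We fix a small $\eps$ and a large $L$, and put
$t_*=LE/A^2$.

{\em Step 1: the feedback.} We define $\bQ$ by imposing
\[
r_j=Y_j(\bar q,\bar p)+\lambda\delta_j+Z_j\,,\qquad
dZ_j=-Z_j\,dt+(2T_jB)^{1/2}dw_j\,,
\]
so that $b_j=\dot Y_j-\lambda\bar p-Z_j$. The functions $Y_j$ will be of size $O(A)$
and satisfy
\begin{equation}\label{forces}
\lambda^TY_1=\mu\bar q+Y\,,\qquad\lambda^TY_n=\mu\bar q-Y\,,
\end{equation}
for a constant $\mu$ and a function $Y(\bar q,\bar p)$.

If $k_1=2$, let $\mu=\varpi^2\lambda^T(\varpi^2+\Gamma^2)^{-1}\lambda$, where $\varpi>0$
solves $n\varpi^2=2nA_1+2\mu$. A solution exists because $\mu$ is a bounded continuous
function of $\varpi$ which vanishes at $0$. Put
\[
Y_n=(\varpi^2+\Gamma^2)^{-1}(\varpi^2\lambda\bar q+\Gamma\lambda\bar p)\,,
\]
and define $Y_1$ by the same formula with $-\Gamma^T$ in place of $\Gamma$. Then
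\eqref{forces} holds, $\dot{\bar p}=-\varpi^2\bar q+o(A)$, and \eqref{ideal} holds up
to $o(A)$.

If $k_1>2$, let $x(t)$ be the motion in the potential $A_1|x|^{k_1}$. Its time
average is zero. This is clear for linear and circular orbits. For the other
orbits, $u=1/|x|$ satisfies $u''+u=cu^{-k_1-1}$ as a function of the polar angle.
Differentiating and using Sturm's comparison theorem, we see that consecutive
zeros of $u'$ are less than $\pi$ apart. So one radial period rotates the orbit by
an angle in $(0,2\pi)$, and the average vanishes.

The function $f=-\int_0^\tau(1-t/\tau)x(t)\,dt$ of the initial data is ${\cal C}^1$.
Its derivative along the flow is $x-g$, where $g=\tau^{-1}\int_0^\tau x(t)\,dt$. We
choose $\tau$ so that $\int|g|^2\le\eps^2$ over a large fixed ball, and put
\[
f_E=\frac{A^2}{\sqrt E}\,f\Big(\frac{\bar q}{A},\frac{\bar p}{\sqrt E}\Big),\qquad
Y_1=\lambda\bar q+\Gamma^T\lambda f_E\,,\qquad Y_n=\lambda\bar q-\Gamma\lambda f_E\,.
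\]
Then \eqref{forces} holds with $\mu=|\lambda|^2$. Moreover $f_E=o(A)$ and
$\dot f_E=\bar q-Ag+o(A)$. So \eqref{ideal} holds up to $CA|g|+o(A)$.

{\em Step 2: the energy is almost conserved.} Let $\hat H=H+\mu|\bar q|^2$. It is
comparable to $H$ at high energy; for $k_1=2$ this follows from $nA_1+\mu>0$. Start
with $(q,p)$ uniform on $\{\hat H\le E\}$ and with $Z$ independent and uniform on
the unit cube. Let $\zeta$ be the first time at which $\hat H=2E$ or $|Z|=D$.

In $\dot H=-\sum_jF_j\cdot p_j$, insert $p_j=\bar p+\dot\delta_j$ and
\eqref{forces}, and integrate by parts. For $t\le\zeta$ this gives
\[
\hat H(t)-\hat H(0)=O(AD)+\sum_j\int_0^t
\big((\mu-|\lambda|^2)\bar p\pm\dot Y\big)\cdot\delta_j\,ds
+\sum_j\int_0^tq_j\cdot\lambda^TdZ_j\,.
\]
In both cases $(\mu-|\lambda|^2)\bar p$ and $\dot Y$ are $O(A)$. Up to time $t_*$, the
right side is therefore $O(AD(1+t_*))=o(E)$ plus a martingale with bracket
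$O(E)$. Also $Z$ is unlikely to reach $D$ by time $t_*$. Hence
$\bQ\{\zeta>t_*\}\to1$.

{\em Step 3: the gain.} For a given path of $Z$, the vector field for $(q,p)$ has
divergence $-\nabla_{p_1}\cdot Y+\nabla_{p_n}\cdot Y=0$. So on $\{t<\zeta\}$ the law of
$(q,p)$ has density at most
$1/{\rm vol}\{\hat H\le E\}\le CE^{-dn/2}A^{-d}D^{-d(n-1)}$. Integrating out the
relative coordinates, we find that $(\bar q/A,\bar p/\sqrt E)$ has bounded support
and bounded density, with bounds independent of $\eps$ and $L$.

Up to $o(1)$, $r_1/A$ is a nonzero linear function of these variables. So
$r_1\cdot Br_1$ has mean at least $cA^2$, while the errors in \eqref{ideal} have
mean square at most $(C\eps^2+o(1))A^2$. Fix $\eps$ small, and stop the integrals
in \eqref{Xi} at $t_*\wedge\zeta$. Then $\bE_\bQ\Xi\ge cLE$ and
$\bE_\bQ\Xi^2=O(E^2)$.

The initial law has density at most $1$. On $\{\zeta>t_*\}$ the path stays in
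$\calS=\{G\le C_1E\}$. Jensen's inequality, conditionally on this event, gives for
large $E$
\begin{equation}\label{gain}
\langle\one_\calS,P^a_{t_*}\one_\calS\rangle\ge e^{cLE}\,,
\end{equation}
with $c$ and $C_1$ independent of $L$.

{\em Step 4: the return.} Lemma \ref{basic}(iii), with parameters
$(\theta T_1,\theta T_n)$ and $\theta$ small, gives
$\bE_xe^{\theta G(x(1))}\le\frac12e^{\theta G(x)}+C$. So there are $K$ and $C_2$ such
that $\bP_x\{x(t_E)\in K\}\ge\frac12$ for $x\in\calS$ and $t_E=\lceil C_2E\rceil$. The
energy balance gives $\bE_x\sum_j\int_0^{t_E}r_j\cdot B r_j\,dt\le CE$, and hence
$\bE_x|Q_j(t_E)|\le CE$. By Jensen's inequality, $P^a_{t_E}\one_K\ge e^{-CE}$ on
$\calS$. The same holds for $\check P^{1-a}_{t_E}$. With Lemma \ref{basic}(i) and
\eqref{gain} we obtain
\[
\langle\one_K,P^a_{2t_E+t_*}\one_K\rangle\ge e^{(cL-2C)E}\,.
\]
Since $t_*=o(E)$, it follows that $\ell(\chi)\ge(cL-2C)/(2C_2)$, and $L$ is arbitrary.
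\end{proof}

\begin{proof}[Proof in case (b)]
Here we lock the phases of the particles. Let $k=k_1$, $A\to\infty$,
$\omega=A^{k/2-1}$ and $\eta=A/\omega\le1$. Since $F_j=|\lambda|^2q_j+\lambda^Ts_j$, we
add $|\lambda|^2q^2/2$ to the pinning of the end particles and regard $\lambda^Ts_j$ as
an external force.

In the variables $(q_i/A,p_i/(A\omega))$, the energy of particle $i$ without its bonds
is $A^k(p^2/2+A_1q^k+O(A^{-2}))$. Let $(I_i,\theta_i)$ be action-angle variables for
the expression in parentheses, with $\theta_i=0$ at the right turning point. Let
$I_i^*$ be the action of frequency one. Let $X(\theta)$ be the limiting orbit of
frequency one. It has mean zero, hence a periodic primitive $\tilde X$. Put
\[
\psi=\theta_1(0)+\omega t\,,\qquad\theta_i=\psi+\phi_i/A\,,\qquad
I_i=I_i^*+y_i/(A\omega)\,.
\]
The variables $(\phi,y)$ are canonical. On bounded sets,
$q_i=AX(\psi)+X'(\psi)\phi_i+O(1/A)$ together with all derivatives, and
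$\partial q_i/\partial y_i=O(1/\omega)$. The Hamiltonian is
$K_A+\sum_j\lambda^Ts_j\,q_j$, where
\[
K_A=\frac m2|y|^2+\sum_iU^{(2)}\big(X'(\psi)(\phi_i-\phi_{i+1})\big)+O(1/A)\,.
\]
Here $m>0$, because the frequency increases with the action.

The average $\langle K_A\rangle$ over $\psi$ depends only on
$z=(y,(\phi_i-\phi_{i+1})_i)$. Set
\[
j_0=\lambda^TB\lambda\,\langle X^2\rangle\,,\qquad
\calK_A=\langle K_A\rangle-\eta j_0(\phi_1-\phi_n)\,.
\]
Then $\calK_A$ converges to $\calK=\frac m2|y|^2+\sum_iu(\phi_i-\phi_{i+1})$, where $u$ is
a polynomial of degree $k$ with positive leading coefficient. Fix $K_0$ such that
$K_0-1$ exceeds all critical values of $\calK$. Let $\calS$ be the set of states with
$\calK(z)\le K_0+1$, $\calK_A(z)\le K_0$ and $|s|\le C_0$, where $C_0$ is a large
constant.

Given $x\in\calS$, let $\bar z(t)$, $0\le t\le1$, solve Hamilton's equations for
$\calK_A$ with the additional force $\eta j_0v$ on $y_1$, where $v=-\eps\dot\phi_1$. This
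defines a function $v(t)$ with $|v|+|\dot v|\le C\eps$. Along $\bar z$, the function
$\calK_A$ decreases by $\eps\eta j_0\int_0^1\dot\phi_1^2\,dt$. In the limit system,
$\dot\phi_1\equiv0$ forces $u'(\phi_1-\phi_2)\equiv0$, hence $\dot\phi_2\equiv0$, and so
on. So $\dot\phi_1\equiv0$ only at critical points of $\calK$. By compactness the
integral is bounded below when $K_0-1\le\calK_A(\bar z(0))\le K_0$. Thus, for large $A$,
\begin{equation}\label{trap}
\calK_A(\bar z(1))\le K_0-c_\eps\eta\qquad\mbox{for all }x\in\calS\,.
\end{equation}

Define $\bQ$ by
\[
s_1=\eta(1+v)\tilde X(\psi)\Gamma^T\lambda+Z_1\,,\qquad
s_n=-\eta\tilde X(\psi)\Gamma\lambda+Z_n\,,
\]
where $Z_j(t)=(1-t)Z_j(0)+(2T_jB)^{1/2}w_j(t)$. Since
$\langle\tilde XX'\rangle=-\langle X^2\rangle$, dropping $Z$ and averaging the equations
for $z$ over $\psi$ gives the equations for $\bar z$, up to $O(1/\omega)$. While $z$
stays bounded, one integration by parts shows that the oscillating terms have
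integrals $O(1/\omega)$ in probability. The same is true of the terms containing $Z$.
Indeed $\partial q_j/\partial\phi_j=(\dot q_j+O(1))/(A\omega)$, and
$\int Z_j\,dq_j=[Z_jq_j]-\int q_j\,dZ_j$ is $O(A)$ in probability.

By Gronwall's inequality, $z-\bar z=O(1/\omega)=o(\eta)$ in probability, uniformly for
$x\in\calS$. By \eqref{trap}, $x(1)\in\calS$ with probability at least $1/2$ if $C_0$
and $A$ are large. Moreover $r_j=\lambda AX(\psi)+O(1)$, and \eqref{ideal} holds up to
$O(\eps A)+O(1)$. So, in probability,
\[
\Xi=j_0A^2\big(\chi-1/T_1+O(\eps)+o(1)\big)\,.
\]
For small $\eps$ we conclude that $P^a_1\one_\calS\ge e^{cA^2}\one_\calS$. The set
$\calS$ is bounded and has positive volume. Iterating gives $\ell(\chi)\ge cA^2$, and
$A$ is arbitrary.
\end{proof}

\subsection{General couplings}

We now assume only H3$'$, and often omit the index $j$. We shall place the memory
in the drift of a noise to which Girsanov's formula applies. This device is
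familiar from the ergodic theory of equations with memory \cite{BM}.

Integration by parts and H3$'$ give $S(u)=c_0u^{-2M}+O(u^{-2M-2})$ with $c_0>0$. For
a large $\beta$, the function $S^0=c_0(\beta^2+u^2)^{-M}$ therefore satisfies
\begin{equation}\label{split}
c\,(1+u^2)^{-M-1}\le S-S^0\le C(1+u^2)^{-M-1}\,.
\end{equation}
Accordingly we write $\xi=\xi^0+\xi^1$, with independent terms of spectral densities
$TS^0$ and $T(S-S^0)$. Thus
\[
(\beta+\partial)^M\xi^0=\sqrt{c_0T}\,\dot w
\]
for a Brownian motion $w$, while $\xi^1$ has $M$ locally square integrable
derivatives. All of $\xi^1$ is regarded as known at time $0$.

If a centered stationary Gaussian process $\eta$ has spectral density at most
$\theta/(1+u^2)$, with $\theta$ small, then
\begin{equation}\label{gauss}
\bE\exp\int_0^t|\eta|^2ds\le e^{C\theta t}\,.
\end{equation}
Indeed, its covariance on $L^2(0,t)$ has norm at most $\theta$ and trace at most
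$C\theta t$.

Let $y_j$ solve $(1+\partial)^My_j=p_j$ with zero initial data.

\begin{lemma}\label{apriori}
For small $\theta>0$ and $t\ge1$, $\bE\exp(\theta\int_0^t|y|^2ds)\le e^{C\theta t}$.
\end{lemma}

\begin{proof}
The energy balance reads
\[
H(t)+\frac12\sum_j\int_0^t\!\!\int_0^t\gamma_j(s-s')\,p_j(s)\cdot p_j(s')\,ds\,ds'
=H(0)-\sum_j\int_0^tp_j\cdot\xi_j\,ds\,.
\]
Continue $y$ beyond $t$ with zero source. By the lower bound on $S$, the double
integrals dominate $c\int_0^\infty|y|^2$. Hence they dominate
$c\,({\cal Y}+\sum_{l<M}|y^{(l)}(t)|^2)$, where ${\cal Y}=\int_0^t|y|^2ds$.

On the right side insert $p=(1+\partial)^My$ and integrate by parts. We have
$(1-\partial)^M\xi=\pm\sqrt{c_0T}\,\dot w+\eta'$, where $\eta'$ is stationary Gaussian with
spectral density $O(1/(1+u^2))$. Young's inequality gives
\[
2{\cal Y}\le{\cal M}_t+C\Big(H(0)+\int_0^t|\eta'|^2ds+\sum_{l<M}|\xi^{(l)}(t)|^2\Big)\,,
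\]
where ${\cal M}$ is a local martingale with bracket at most $C{\cal Y}$. For a small
$\theta_0$ we have $\bE\,e^{2\theta_0({\cal M}_t-{\cal Y})}\le1$. The Cauchy--Schwarz
inequality and \eqref{gauss} prove the lemma for $\theta=\theta_0$. Jensen's
inequality gives it for smaller $\theta$.
\end{proof}

Polynomials times $e^{-t}$ are dense in $L^1(0,\infty)$. So there are kernels $\gamma^N$
of this form, with the same derivatives as $\gamma$ at $0$ up to order $2M+1$, such
that $\eps_N=\|(1+\partial)^{2M+2}(\gamma^N-\gamma)\|_{L^1}\to0$. Then
\begin{equation}\label{approx}
|\hat\gamma^N(s)-\hat\gamma(s)|\le\eps_N|1+s|^{-2M-2}\qquad\mbox{for }{\rm Re}\,s\ge0\,.
\end{equation}
By \eqref{split}, for large $N$ we have $S^N\ge S^0$, and $\gamma^N$ is a rational
coupling satisfying H3$'$. If $\gamma_1=\gamma_n$, we take $\gamma_1^N=\gamma_n^N$. Let
$\bE_N$ and $\Lambda_N$ refer to these couplings.

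\begin{prop}\label{compare}
Let $\eps>0$. For all large $N$, all $t\ge1$, and every functional $f\ge0$ of the path
of the chain on $[0,t]$,
\[
\bE f\le e^{\eps t}\big(\bE_Nf^{1+\eps}\big)^{1/(1+\eps)}\,,\qquad
\bE_N f\le e^{\eps t}\big(\bE f^{1+\eps}\big)^{1/(1+\eps)}\,.
\]
\end{prop}

\begin{proof}
Construct $\xi^1$ and its analogue $\xi^{1,N}$ from the same white noise, with the
Fourier multipliers $(T(S-S^0))^{1/2}$ and $(T(S^N-S^0))^{1/2}$. Their difference has
spectral density at most $T|S-S^N|\le C\eps_N(1+u^2)^{-M-1}$.

The $N$-th model is the original one with $\xi^0$ replaced by $\xi^0+g$, where
\[
g=\xi^{1,N}-\xi^1+(\gamma^N-\gamma)*p\,.
\]
This replacement adds the adapted drift $(c_0T)^{-1/2}(\beta+\partial)^Mg$ to $w$. It also
shifts the nondegenerate Gaussian vector $(\partial^l\xi^0(0))_{l<M}$ by an amount known
at time $0$. Both equations have unique global solutions for each noise path. So by
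Girsanov's formula $\bE_Nf=\bE\,\rho f$, where $\rho$ is a stochastic exponential whose
bracket, including the initial shift, is at most $C\|g\|^2_{H^M(0,t)}$. The
Cauchy--Schwarz inequality gives, for every real $\theta$,
\[
\bE\,\rho^\theta\le\Big(\bE\exp\big(C_\theta\|g\|^2_{H^M(0,t)}\big)\Big)^{1/2}\,.
\]
By \eqref{approx}, Plancherel's theorem and causality,
\[
\|(\gamma^N-\gamma)*p\|_{H^M(0,t)}\le C\eps_N\|y\|_{L^2(0,t)}\,.
\]
With \eqref{gauss} and Lemma \ref{apriori} we get
$\bE\,\rho^\theta\le e^{C_\theta\eps_Nt}$ for large $N$. The two inequalities now follow
from H\"older's inequality, using $\theta=-1/\eps$ for the first and $\theta=1+1/\eps$
for the second.
\end{proof}

\begin{prop}\label{general}
Under H1, H2 and H3$'$, $\Lambda$ exists on $\calI$ and equals $\lim_N\Lambda_N$. The
bound \eqref{LB} holds at every interior slope. Under the assumptions of Theorem
\ref{global}, it holds at every $v$, and $\Lambda=\infty$ outside the closure of $\calI$.
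\end{prop}

\begin{proof}
Let $\overline\Lambda$ and $\underline\Lambda$ be the upper and lower limits in the
definition of $\Lambda$. For $\chi\in\calI$, small $\eps$ and large $N$, Proposition
\ref{compare} gives
\[
(1+\eps)\Big(\Lambda_N\Big(\frac{\chi}{1+\eps}\Big)-\eps\Big)\le\underline\Lambda(\chi)
\le\overline\Lambda(\chi)\le\eps+\frac{\Lambda_N((1+\eps)\chi)}{1+\eps}\,.
\]
The last inequality shows that $\overline\Lambda<\infty$ on $\calI$. The first then shows
that the convex functions $\Lambda_N$, which vanish at $0$, are uniformly bounded on
compact subsets of $\calI$. They are therefore locally equicontinuous. Letting
$N\to\infty$ and then $\eps\to0$ gives
$\underline\Lambda=\overline\Lambda=\lim_N\Lambda_N$.

An interior slope $v$ of $\Lambda$ is an interior slope of $\Lambda_N$ for large $N$. Apply
Proposition \ref{compare} to an indicator function, and use Proposition
\ref{rational}. The left side of \eqref{LB} is then at least
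$-(1+\eps)(\Lambda_N^*(v)+\eps)$. Lemma \ref{convex}, with $\Lambda_N$ extended by $+\infty$
outside $\calI$, gives $\limsup_N\Lambda_N^*(v)\le\Lambda^*(v)$. This proves \eqref{LB}.

Under the assumptions of Theorem \ref{global}, the same argument applies to every $v$,
by Proposition \ref{sharp}. Moreover $\Lambda_N=\infty$ outside the closure of $\calI$ by
\eqref{ell}. The first inequality above holds for all real $\chi$, so
$\Lambda=\infty$ there too.
\end{proof}

\subsection{Strict convexity and the fluctuation theorem}

A limit of strictly convex functions need not be strictly convex, so we argue
directly. The method is modeled on the strict convexity of the pressure of lattice
systems \cite{GR}. We resample the path in widely separated time intervals.

\begin{prop}\label{strict}
The function $\Lambda$ is strictly convex on $\calI$.
\end{prop}

\begin{proof}
Fix $\chi$ and $\theta>0$ with $\chi\pm\theta\in\calI$. Take $i=0$ and an integer $t$, and
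let $\bP_\chi$ be the probability measure proportional to $e^{\chi J(t)}\bP$. Since
$\Lambda$ is finite near $\chi$, its relative entropy with respect to $\bP$ is $O(t)$. Hence
\begin{equation}\label{entropy}
\bE_\chi f\le Ct+\log\bE\,e^f\qquad\mbox{for all }f\ge0\,.
\end{equation}

{\em Step 1: a reference diffusion.} Let $X=(q,p,F,\dots,F^{(M-1)})$. By \eqref{chain},
the derivatives $p,\dots,p^{(M-1)}$ are smooth functions of $X$. Applying
$(\beta+\partial)^M$ to \eqref{gle}, we get
\[
dX=b(X)\,ds+\Sigma\,dW\,,\qquad dW=dw+h\,ds\,,\qquad h=\eta+\kappa*p\,.
\]
Here $b$ is smooth, $\Sigma$ is a constant matrix which maps onto the coordinates
$F^{(M-1)}$, and
\[
\eta=(c_0T)^{-1/2}(\beta+\partial)^M\xi^1\,,\qquad
\kappa=(c_0T)^{-1/2}(\beta+\partial)^M\gamma\,.
\]
Let $\bP^0$ give the same law to $(\xi^1,X(0))$ and make $W$ an independent Brownian
motion. Under $\bP^0$, $X$ is a diffusion. It does not explode, since it solves an
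equation of the form \eqref{gle} with another bounded kernel. On $[0,t]$ we have
$d\bP/d\bP^0=\exp(\int h\,dW-\frac12\int|h|^2)$.

The diffusion $(X,J)$, with $\dot J=-F_1\cdot p_1$, satisfies H\"ormander's condition.
Brackets give $\nabla_{F_1}$ and $\nabla_{F_n}$. From the right end they give
$\nabla_{p_n},\nabla_{q_n},\dots,\nabla_{p_1}$, and then $\nabla_{q_1}-F_1\partial_J$. One more
bracket with $\nabla_{F_1}$ gives $\partial_J$. So the time-one transition density of
$(X,J)$ is locally bounded.

{\em Step 2: tame intervals.} Let
$\psi(k)=\sup\{|\kappa(s)|+|\kappa'(s)|:s\ge0,\ |s-k|\le1\}$, with $\psi(k)=0$ for
$k<-1$. By H3$'$, $\sum_k\psi(k)<\infty$. For $m\le M+1$, integration by parts shows that
$\gamma^{(m)}*p$ is a linear combination of $y,\dots,y^{(M-1)}$ plus $g_m*y$, where
$g_m=(1+\partial)^M\gamma^{(m)}$. Both $g_m$ and $g_m'$ are integrable. For integers
$0\le l<t$, with suprema taken over $[l,l+1]$, put
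\begin{align*}
N_l={}&\int_l^{l+1}(|y|^2+|\eta|^2)\,ds+\Big|\int_l^{l+1}\eta\,dw\Big|
+\sum_{m<M}\sup|\xi^{(m)}|\\
&+\sum_{m\le M+1}\sup|g_m*y|+\sum_{0\le k<t}\psi(k-l)\,{\rm osc}_{[k,k+1]}\,w\,.
\end{align*}
Then
\[
\sum_lN_l\le C\Big(t+\int_0^t\big(|y|^2+|\eta|^2+\sum_{m<M}|\xi^{(m)}|^2\big)ds
+\sum_l{\rm osc}_{[l,l+1]}\,w+\sum_l\Big|\int_l^{l+1}\eta\,dw\Big|\Big)\,.
\]
By Lemma \ref{apriori}, \eqref{gauss} and \eqref{entropy}, $\bE_\chi\sum_lN_l\le Ct$. So
there is an $R_0$ such that, on average under $\bP_\chi$, at least $3t/4$ indices satisfy
$N_l\le R_0$.

For these indices Lemma \ref{diss} applies on $[l,l+1]$, with $v=(y,\dots,y^{(M-1)})$.
It follows that for some $R=R(R_0)$ the event
\[
\Omega_l=\Big\{\sup_{[l,l+1]}|X|\le R\,,\ \Big|\int_l^{l+1}\eta\,dW\Big|\le R\Big\}
\]
occurs. Also $\int_l^{l+1}|h|^2\le R$, and $\kappa*p$ and its derivative are bounded by $R$
on $[l,l+1]$.

Let $\pi_l$ be the density of the measure
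$\bP^0\{\Omega_l,\ X(l+1)\in\cdot\mid\xi^1,X(l)\}$, evaluated at $X(l+1)$. Given the past at
time $l$, the event
\[
\Omega_l'=\Omega_l\cap\{\pi_l<\delta\}\cap\Big\{\int_l^{l+1}|h|^2\le R\Big\}
\]
has $\bP^0$-probability at most $C_R\delta$. By the Cauchy--Schwarz inequality its
conditional $\bP$-probability is at most $\delta'=C_R\sqrt\delta$. Hence
$\bE\exp(\log(1/\delta')\sum_l\one_{\Omega_l'})\le2^t$. By \eqref{entropy} we can fix $\delta$
so that $\bE_\chi\sum_l\one_{\Omega_l'}\le t/4$.

Call $l$ {\em tame} if $N_l\le R_0$ and $\pi_l\ge\delta$. On average there are at least $t/2$
tame indices. Given a large integer $L$, choose a residue class modulo $L$ which contains
on average at least $t/(2L)$ of them.

{\em Step 3: resampling.} Let $\calA$ be the set of indices $l$ in this class for which
$\Omega_l$ occurs. Let $\calG$ be generated by $\xi^1$, by $\calA$, and by the path $X$
outside the intervals $(l,l+1)$, $l\in\calA$. Under $\bP^0(\cdot\mid\calG)$ the missing
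pieces are independent. The law $\nu_l$ of piece $l$ is a bridge conditioned on
$\Omega_l$. By Step 1, the heat $J^l=J(l+1)-J(l)$ has density at most $C_R/\pi_l$ under
$\nu_l$. It is also bounded by $C_R$.

Fix the actual path, and replace its pieces by others with the same $\calG$-data. Let
$\delta_lJ$, $\delta_lW$ and $\delta_lh$ be the changes due to piece $l$. The function
$\delta_lW$ varies only on $[l,l+1]$, by at most $C_R$. On $[k,k+1]$, $\delta_lh$ and its
derivative are bounded by $C_R\psi(k-l)$. The logarithm of $d\bP_\chi/d\bP^0$ changes by
$\sum_lf_l+\sum_{l\ne m}f_{lm}$, where
\begin{align*}
f_l&=\chi\,\delta_lJ+\int\delta_lh\,dw+\int(h+\delta_lh)\,d\delta_lW
-\frac12\int|\delta_lh|^2ds\,,\\
f_{lm}&=\int\delta_lh\,d\delta_mW-\frac12\int\delta_lh\cdot\delta_mh\,ds\,.
\end{align*}
Here $h$ and $w$ are those of the actual path. The term $\int\eta\,d\delta_lW$ is bounded by
$2R$, by the definition of $\Omega_l$. The other stochastic integrals have Lipschitz
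integrands, and we estimate them pathwise by integration by parts. We find that
$|f_l|\le C_R$ for tame $l$, and that
\[
\sum_{l\ne m}|f_{lm}|\le\eps_L|\calA|\,,\qquad
\eps_L=C_R\sum_{k\ne0}\Big(\psi(kL)+\sum_{m}\psi(m)\psi(m+kL)\Big)\,.
\]
Since $\psi$ is summable, $\eps_L\to0$ as $L\to\infty$.

Thus $\bP_\chi(\cdot\mid\calG)$ agrees, up to a factor $e^{\pm2\eps_L|\calA|}$, with the product
of the probability measures $\tilde\nu_l$ proportional to $e^{f_l}\nu_l$. The quantity
$\tilde\nu_l(e^{\theta J^l})\,\tilde\nu_l(e^{-\theta J^l})$ is always at least $1$. For tame $l$
it is at least $e^c$, with $c>0$ independent of $L$, because $J^l$ then has a bounded
density under $\tilde\nu_l$. Therefore
\[
\log\bE_\chi[e^{\theta J(t)}\mid\calG]+\log\bE_\chi[e^{-\theta J(t)}\mid\calG]
\ge c\,\#\{l\in\calA\mbox{ tame}\}-4\eps_L|\calA|\,.
\]
Take expectations, apply Jensen's inequality, divide by $t$ and let $t\to\infty$. This gives
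\[
\Lambda(\chi+\theta)+\Lambda(\chi-\theta)-2\Lambda(\chi)\ge\frac{c/2-4\eps_L}{L}\,,
\]
which is positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{momgen}--\ref{global}]
Each $\Lambda_N$ is symmetric and independent of $i$ and $(p_0,q_0)$, by Proposition
\ref{rational}. So Theorem \ref{momgen} follows from Propositions \ref{general} and
\ref{strict}. The large deviation upper bound follows from Chebyshev's inequality. The
lower bounds and the divergence of $e$ are Proposition \ref{general}, with $w=-\Delta v$
and $I(w)=\Lambda^*(v)$. The substitution $\alpha\to1-\alpha$ in the definition of $I$ gives
$I(w)=I(-w)-w$. The same definition gives $I(w)/w\to\alpha_*$.
\end{proof}

\begin{remark}\label{harm}
Theorem \ref{global} fails for some harmonic chains. Take $d=1$, $n=2$,
$\gamma_j=e^{-|t|}$, $U^{(1)}=x^2$ and $U^{(2)}=\eps x^2$. Then
\eqref{chain} and \eqref{sde} form a linear system which is stable uniformly for small
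$\eps$. As in \eqref{gauss}, $\bE\exp(c\int_0^tH\,ds)\le Ce^{Ct}$, with constants
independent of $\eps$. Since $|\Phi_1|\le C\eps H$, we get
$\bE\,e^{\chi J_1(t)}\le Ce^{Ct}$ for $|\chi|\le c/\eps$. For small $\eps$ this range is
larger than $\calI$.

Next, $J_0(t)=J_1(t)+H_1(t)-H_1(0)$. So $\bP\{J_0(t)\le-vt\}\le C_\eps e^{(C-cv/\eps)t}$
for $v>0$. On the other hand, $p_1(t)$ is Gaussian with variance bounded below for
large $t$. So for small $\eps$ and large $t$,
\[
\bP\{J_0(t)\ge t\}\ge\bP\{p_1(t)^2\ge6t\}-\bP\{J_1(t)\le-t\}\ge e^{-Ct}\,.
\]
Any rate function $\hat I$ for $J_0(t)/t$ therefore satisfies $\hat I(v)\le C$ and
$\hat I(-v)\ge cv/\eps-C$ for some $v\ge1$. For small $\eps$ this contradicts the symmetry
$|\hat I(v)-\hat I(-v)|=|\Delta|v$. This is a boundary effect of the kind studied in
\cite{JPS,DHP}.
\end{remark}

\end{document}
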